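\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{cl}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\fA}{\mathfrak A}
\newcommand{\qf}{{\rm qf}}

\begin{document}

\title{Entropy bounds for quasi-free fermionic states\\ and the Lanford--Robinson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among the translation invariant states of fermions with a given two-point function, the quasi-free state has the largest entropy per unit volume. Lanford and Robinson suggested in 1972 that it is the only maximizer. We prove this, on the lattice and in the continuum, with no regularity assumption, and we obtain a stability estimate with the best constant. The constant comes from a new inequality: for a fixed one-particle density matrix, quasi-free states have the least mutual information.
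\end{abstract}

\medskip
\leftline{\footnotesize\qquad Mathematics subject classification numbers: 82B10, 81P17, 46L60}
\leftline{\footnotesize\qquad Key Words: Quasi-free state, Entropy, Mutual information, Pauli principle}

\section{Introduction}

Maximizing the entropy per unit volume does not always single out a state. The two low temperature phases of the Ising model have the same spin-spin correlations, and each has the largest entropy compatible with them. Our subject is whether anything like this can happen for fermions when the one-particle density matrix is prescribed. We show that it cannot, and that the reason is the Pauli principle.

The question goes back to Lanford and Robinson \cite{LR72}. They proved that the free time evolution takes a suitably clustering, translation invariant state to the gauge invariant quasi-free state with the same two-point function. They also proved that the limit maximizes the entropy density among states with that two-point function, and they suggested that no other state does. Without uniqueness one does not know that the approach to equilibrium always produces entropy.

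In a finite box the maximizer is unique by strict concavity. The entropy per unit volume is affine, however, so this argument is lost in the thermodynamic limit. Jak\v{s}i\'c, Pillet and Szczepanek \cite{JPS}, to whom we refer for the history, recently proved the conjecture for lattice systems under a regularity assumption on the two-point function. One would like to regard the quasi-free state with momentum distribution $n(k)$ as an equilibrium state for the dispersion law $\ln[(1-n(k))/n(k)]$. For a general $n$ this law is neither short ranged nor finite. Momentum distributions with jumps, or with completely filled or empty regions, are common in systems that are out of equilibrium.

We use instead an idea of Carlen, Lieb and Reuvers \cite{CLR}. They bound a relative entropy from below by the Peierls--Bogoliubov and Golden--Thompson inequalities, and then control the resulting trace by the Cauchy--Schwarz inequality and antisymmetry. In their paper this shows that fermionic \emph{particles} have a mutual information that can be bounded from below using only the one-particle density matrix, with equality for Slater determinants. We apply the same steps to \emph{regions of space}, with a quasi-free reference state. The only property of the two-point function that enters is the Pauli bound, and this is why no regularity is needed.

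This already proves the conjecture. To get the best constant we prove an analogue, for regions, of the extremality theorem in \cite{CLR}: \emph{quasi-free states minimize the mutual information}. Its proof applies the Pauli principle to all odd operators, and not only to the creation and annihilation operators.\\

The paper is arranged as follows. Section \ref{density} states the solution of the conjecture, Theorem \ref{LR}, and derives uniqueness from a concentration inequality, Theorem \ref{conc}. Section \ref{mutinf} contains the mutual information bound, Theorem \ref{mutual}, and the superadditivity of relative entropy that follows from it. Section \ref{ent} gives consequences for entanglement. The proofs of Theorems \ref{LR}, \ref{conc} and \ref{mutual} are in Section \ref{proofs}.\\

We end the introduction with our conventions. The one-particle space $\cH$ is finite-dimensional unless we say otherwise, and $\fA(\cH)$ is the algebra generated by the creation and annihilation operators. All states are \emph{even}, that is, they vanish on odd operators. A state and its density matrix are denoted by the same letter, so that $\rho(X)=\tr\rho X$. If $\cH=\cH_1\oplus\dots\oplus\cH_l$, then $\rho_i$ is the restriction of $\rho$ to $\fA(\cH_i)$. We write $S(\rho)=-\tr\rho\ln\rho$, and $D(X\|Y)=\tr X(\ln X-\ln Y)$ for positive matrices. The latter is jointly convex, and it decreases when $X$ and $Y$ are replaced by their diagonal blocks \cite{Lin,OP}.

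Let $\cL$ be the linear span of the creation and annihilation operators, with the inner product given by $\langle u,v\rangle 1=u^*v+vu^*$. The one-particle density matrix $G_\rho$, which includes the pairing terms, is the operator on $\cL$ defined by
\begin{equation}\label{pauli}
\langle u,G_\rho v\rangle=\rho(u^*v)\ .\qquad\text{The Pauli principle says that}\qquad 0\le G_\rho\le1\ .
\end{equation}
There is exactly one quasi-free state $\rho^\qf$ with the same one-particle density matrix as $\rho$, and restrictions of quasi-free states are quasi-free. After a Bogoliubov transformation, any quasi-free state has the form \cite{BLS}
\begin{equation}\label{normal}
\sigma=\prod_j\big(n_j\,a_j^*a_j+(1-n_j)\,a_ja_j^*\big)\ .
\end{equation}
The operators $a_j$ and $a_j^*$ form an orthonormal eigenbasis $\{u_\alpha\}$ of $G_\sigma$, with eigenvalues $g_\alpha$ equal to $n_j$ and $1-n_j$, respectively. Since $\ln\sigma=\sum_\alpha u_\alpha^*u_\alpha\ln g_\alpha$, we have $S(\sigma)=-\tr G_\sigma\ln G_\sigma$ and, for every $\rho$,
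\begin{equation}\label{split}
D(\rho\|\sigma)=\big[S(\rho^\qf)-S(\rho)\big]+D(G_\rho\|G_\sigma)\ ,
\end{equation}
where the value $+\infty$ is allowed.

\section{Entropy per unit volume}\label{density}

To treat the lattice and the continuum together, let $\cH=\ell^2(\mathbb Z^d)\otimes\cH_0$, where $\cH_0$ is the separable one-particle space of a unit cell. For $q$ spin states, $\cH_0=\mathbb C^q$ on the lattice and $\cH_0=L^2([0,1)^d;\mathbb C^q)$ in the continuum. We only ask for invariance under integer translations, so periodic states are included.

An invariant state $\omega$ is automatically even. Indeed, if $X$ is local, odd and self-adjoint, then $N$ disjoint translates of $X$ anticommute. Their sum has norm at most $\sqrt N\|X\|$, and so $|\omega(X)|\le N^{-1/2}\|X\|$ for every $N$.

Define the two-point function $\gamma$ by $\langle f,\gamma g\rangle=\omega(a(g)^*a(f))$, and let $\gamma_L$ be its compression to the cube $\{1,\dots,L\}^d$. With $h(x)=-x\ln x-(1-x)\ln(1-x)$, we assume that
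\begin{equation}\label{finite}
\tr\gamma_1<\infty\qquad\text{and}\qquad\tr h(\gamma_1)<\infty\ .
\end{equation}
This says that one cell holds finitely many particles on average and can carry only a finite entropy. On the lattice it is no restriction at all. The restriction $\omega_L$ of $\omega$ to the cube is then a density matrix on Fock space.

\begin{defi}
The \emph{entropy per unit volume} of $\omega$ is $s(\omega)=\lim_{L\to\infty}L^{-d}S(\omega_L)$.
\end{defi}

The limit exists by subadditivity \cite{LR68,AM}.

\begin{thm}[The Lanford--Robinson conjecture]\label{LR}
Let $\omega$ be a translation invariant state whose two-point function $\gamma$ satisfies \eqref{finite}. Let $\sigma$ be the gauge invariant quasi-free state with two-point function $\gamma$. Then
\begin{equation}\label{sup}
s(\sigma)-s(\omega)=\sup_{L\ge1}\,L^{-d}D(\omega_L\|\sigma_L)\ .
\end{equation}
In particular, for every $L$,
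\begin{equation}\label{stab}
\|\omega_L-\sigma_L\|_1^2\le2L^d\big(s(\sigma)-s(\omega)\big)\ ,
\end{equation}
and $s(\omega)=s(\sigma)$ if and only if $\omega=\sigma$.
\end{thm}

\begin{remark}
The momentum distribution can be any measurable function with values in $[0,1]$, or any matrix valued one, subject only to \eqref{finite}. The state $\omega$ need not be gauge invariant or clustering. The bound $D(\omega_L\|\sigma_L)\le L^d(s(\sigma)-s(\omega))$ is an equality for all $L$ when $\omega$ is a product over the cells, so its constant cannot be improved. On the lattice the theorem also holds, with the same proof, if the pairing terms are prescribed as well and $\sigma=\omega^\qf$.
\end{remark}

The starting point is an identity. Write $\sigma_L$ as in \eqref{normal}, using the eigenvectors of $\gamma_L$. Then $-\ln\sigma_L$ is a sum of non-negative terms whose expectations depend only on $\gamma_L$. Hence $-\omega(\ln\sigma_L)=\tr h(\gamma_L)=S(\sigma_L)$, which is at most $L^d\,\tr h(\gamma_1)$. Therefore $D(\omega_L\|\sigma_L)=S(\sigma_L)-S(\omega_L)$, and
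\begin{equation}\label{lim}
s(\sigma)-s(\omega)=\lim_{L\to\infty}L^{-d}D(\omega_L\|\sigma_L)\ .
\end{equation}
This gives the inequality of Lanford and Robinson. What has to be excluded is that $\omega\neq\sigma$ while the relative entropy grows more slowly than the volume. The following estimate does this.

\begin{thm}[Concentration in quasi-free states]\label{conc}
Let $\sigma$ be a quasi-free state for $\cH=\cH_1\oplus\dots\oplus\cH_l$, with $\dim\cH_i\le m$. Let $V_i\in\fA(\cH_i)$ be even and self-adjoint, with $\sigma(V_i)=0$ and $\|V_i\|\le1$. Then
\begin{equation}\label{hoeff}
\tr\big[\sigma\,e^{V_1+\dots+V_l}\big]\le\exp\Big(13\,m\sum_{i=1}^l\|V_i\|^2\Big)\ .
\end{equation}
\end{thm}

Thus a measurement of $\sum_iV_i$ exceeds $\varepsilon l$ with probability at most $e^{-\varepsilon^2l/(52m)}$, however slowly the correlations decay. For functions of the occupation numbers, estimates of this type are due to Pemantle and Peres \cite{PP}. For general observables they are known in product states and in certain high temperature states; see \cite{DR}.

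\begin{cl}\label{pinsker}
For $\sigma$ and $\cH_i$ as in Theorem \ref{conc}, and for every state $\rho$,
\[
D(\rho\|\sigma)\ge\frac1{208\,m}\sum_{i=1}^l\|\rho_i-\sigma_i\|_1^2\ .
\]
\end{cl}

\begin{proof}
For self-adjoint $V$, the Peierls--Bogoliubov and Golden--Thompson inequalities give
\begin{equation}\label{pbgt}
e^{\rho(V)-D(\rho\|\sigma)}\le\tr e^{\ln\sigma+V}\le\tr\big[\sigma e^V\big]\ .
\end{equation}
(The inequality between the outer terms extends to singular $\rho$ and $\sigma$ by approximation.) Let $\varepsilon_i=\|\rho_i-\sigma_i\|_1$, and let $Q_i={\rm sgn}(\rho_i-\sigma_i)$, which is even. Take $V=\sum_iV_i$, with $V_i=t_i(Q_i-\sigma(Q_i))$ and $t_i=\varepsilon_i/(104m)$. Then $\rho(V_i)=t_i\varepsilon_i$ and $\|V_i\|\le2t_i\le1$. By \eqref{hoeff} and \eqref{pbgt}, $D(\rho\|\sigma)\ge\sum_i(t_i\varepsilon_i-52mt_i^2)$, which is the claim.
\end{proof}

Uniqueness follows at once. If $\omega\ne\sigma$, the two states differ, by $\varepsilon>0$ in trace norm, on the algebra of some $m$ modes in a cube of side $L$. A cube of side $nL$ contains $n^d$ orthogonal translates of these modes. By the monotonicity of relative entropy, Corollary \ref{pinsker} and \eqref{lim},
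\[
s(\sigma)-s(\omega)\ge\frac{\varepsilon^2}{208\,mL^d}>0\ .
\]
The exact formula \eqref{sup} requires a different estimate, to which we now turn.

\section{Mutual information}\label{mutinf}

For $\cH=\cH_1\oplus\dots\oplus\cH_l$, the mutual information of a state $\rho$ is
\[
I(\rho)=\sum_{i=1}^lS(\rho_i)-S(\rho)\ .
\]
Replacing $\rho$ by $\rho^\qf$ raises every entropy in this expression, so it is not evident what it does to the difference.

\begin{thm}[Quasi-free states minimize the mutual information]\label{mutual}
Let $\rho$ be any state, let $G=G_\rho$, and let $G_1,\dots,G_l$ be the diagonal blocks of $G$. Then
\begin{equation}\label{main}
I(\rho)\ge I(\rho^\qf)=D(G\,\|\,G_1\oplus\dots\oplus G_l)\ .
\end{equation}

More generally, give the $i$-th party additional modes $\cE_i$, and let $\tilde\rho$ be any extension of $\rho$ to $\bigoplus_i(\cH_i\oplus\cE_i)$. If $\tilde\rho_\cE$ is its restriction to $\cE=\bigoplus_i\cE_i$, then
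\begin{equation}\label{side}
I(\tilde\rho)-I(\tilde\rho_\cE)\ge I(\rho^\qf)\ .
\end{equation}
\end{thm}

\begin{remark}
The quantity $S(\rho^\qf)-S(\rho)$ is called the \emph{nonfreeness} of $\rho$, and \eqref{main} says that it is superadditive. Gottlieb and Mauser \cite{GM} proved superadditivity when the one-particle density matrix is block diagonal, in which case it reduces to $I(\rho)\ge0$.

The statistics are essential. Let $X$ be a non-Gaussian random variable with a smooth density, and let $Y$ be $X$ plus a small independent Gaussian noise. The pair $(X,Y)$ is exactly as far from Gaussian, in relative entropy, as $X$ is, while the two marginals together are almost twice as far. The bosonic version of \eqref{main} is false as well \cite{PLJN}.
\end{remark}

Relative entropy is known to be superadditive when the reference state is a product. For correlated reference states there are approximate versions, with a factor that depends on the correlations \cite{CLP}, or with error terms and corridors between the regions \cite{Sei}. For quasi-free fermions no correction is needed.

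\begin{cl}[Superadditivity]\label{super}
Let $\cH_1,\dots,\cH_l$ be separable, and let $\sigma$ be any quasi-free state for their direct sum. Then, for every state $\rho$,
\begin{equation}\label{supadd}
D(\rho\|\sigma)\ge\sum_{i=1}^lD(\rho_i\|\sigma_i)\ .
\end{equation}
\end{cl}

\begin{proof}
In finite dimensions, apply \eqref{split} to the whole system and to each part. The first term of \eqref{split} is superadditive by \eqref{main}. The second is superadditive because passing to diagonal blocks decreases $D$. In general, choose increasing finite-dimensional subspaces of each $\cH_i$ with dense union. The relative entropies of the restricted states increase to those in \eqref{supadd} \cite{OP}.
\end{proof}

The dual form of \eqref{supadd} is the sharp substitute for the second step in \eqref{pbgt}.

\begin{cl}
If $\sigma$ is an invertible quasi-free density matrix and $V_i\in\fA(\cH_i)$ are even and self-adjoint, then
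\[
\tr e^{\ln\sigma+V_1+\dots+V_l}\le\prod_{i=1}^l\tr e^{\ln\sigma_i+V_i}\ ,
\]
where the $i$-th trace on the right is over the Fock space of $\cH_i$.
\end{cl}

\begin{proof}
Let $\rho$ be the state proportional to $e^{\ln\sigma+\sum V_i}$. The logarithm of the left side is $\sum_i\rho(V_i)-D(\rho\|\sigma)$. Use \eqref{supadd}, and then the first inequality of \eqref{pbgt} in each $\fA(\cH_i)$.
\end{proof}

\section{Entanglement of mixed states}\label{ent}

Theorem \ref{mutual} also shows that correlations visible in the one-particle density matrix cannot have a classical origin. Let $l=2$. The \emph{entanglement of formation} ${\rm E_f}(\rho)$ is the infimum of $\sum_rp_rS(\psi^r_1)$ over all decompositions $\rho=\sum_rp_r\psi^r$ into even pure states. The \emph{conditional entanglement of mutual information} \cite{YHW} is
\[
{\rm E_I}(\rho)=\tfrac12\inf\big\{I(\tilde\rho)-I(\tilde\rho_\cE)\big\}\ ,
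\]
where we take the infimum over the even extensions that appear in Theorem \ref{mutual}.

\begin{thm}
For every state $\rho$ and every $n\ge1$,
\begin{equation}\label{entb}
\tfrac1n{\rm E_f}(\rho^{\otimes n})\ge\tfrac12I(\rho^\qf)\qquad\text{and}\qquad{\rm E_I}(\rho)\ge\tfrac12I(\rho^\qf)\ .
\end{equation}
If $\rho$ is quasi-free, then ${\rm E_I}(\rho)=\frac12I(\rho)$.
\end{thm}

\begin{proof}
The right side of \eqref{main} is convex in $G$, and an even pure state has $I(\psi)=2S(\psi_1)$. Averaging \eqref{main} over a decomposition therefore gives the first bound for $n=1$. It extends to all $n$ because the one-particle density matrix of $\rho^{\otimes n}$ is a direct sum of $n$ copies of $G_\rho$. The second bound is \eqref{side}, and the trivial extension shows that ${\rm E_I}\le\frac12I$.
\end{proof}

\begin{remark}
Consider the two-mode state $\rho=\frac14(1+ic_1c_2)$, where $c_i=a_i+a_i^*$. It is quasi-free and $I(\rho)=\ln2$. Salek, Negari, Smith, Eisert and Leung \cite{Sal} showed that ${\rm E_f}(\rho^{\otimes n})=\lceil n/2\rceil\ln2$. Thus the first bound in \eqref{entb} can be attained by a mixed state.
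\end{remark}

\section{Proofs of Theorems}\label{proofs}

Theorems \ref{conc} and \ref{mutual} both use the fermionic Mehler semigroup \cite{CL,CM}. We first collect its elementary properties.

Fix a quasi-free state $\sigma$ for $\cH$, and allow additional modes $\cE$. Adjoin a copy $\cH'$ of $\cH$, and mark its operators with a prime. Let $\beta_t$ be the automorphism that fixes $\fA(\cE)$ and acts on $u\in\cL$ by
\[
\beta_t(u)=e^{-t/2}u+\sqrt{1-e^{-t}}\,u'\ ,\qquad\beta_t(u')=e^{-t/2}u'-\sqrt{1-e^{-t}}\,u\ .
\]
Since $\sigma$ is even, $\Phi(XY')=\sigma(Y)X$ defines a conditional expectation onto $\fA(\cH\oplus\cE)$. Put $T_t=\Phi\circ\beta_t$ on $\fA(\cH\oplus\cE)$. This is a unital, completely positive map, and hence a contraction.

\medskip\noindent
(a) \emph{Locality.} By its definition, $T_t$ maps $\fA(\cH_i\oplus\cE_i)$ into itself, and it agrees there with the map constructed from $\sigma_i$.

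\medskip\noindent
(b) \emph{Commutators.} If $X$ is even and $v\in\cL$, then $[v,T_tX]=e^{-t/2}T_t[v,X]$. To see this, write $v=\beta_t(e^{-t/2}v-\sqrt{1-e^{-t}}\,v')$, note that $v'$ commutes with $X$, and apply $\Phi$.

\medskip\noindent
(c) \emph{Eigenvectors.} With $\sigma$ as in \eqref{normal}, consider the monomials $X=X_1X_2\cdots Y$. Here $Y\in\fA(\cE)$ is even or odd, and $X_j$ is one of $1$, $a_j$, $a_j^*$, $a_j^*a_j-n_j$, to which we assign the degrees $0,1,1,2$. The last three have mean zero in the product state \eqref{normal}. It follows that $T_tX=e^{-kt/2}X$, where $k$ is the sum of the degrees. Thus $T_t$ is a semigroup. For any state $\rho$, the states $\rho\circ T_t$ converge to the invariant state $\sigma\otimes\rho_\cE$. If the one-particle density matrix of $\rho$ on $\cH$ is $G_\sigma$, then it does not change with $t$.

\medskip\noindent
(d) \emph{The generator.} On even operators, the generator of $T_t$ is
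\begin{equation}\label{gen}
\cG X=\sum_\alpha(1-g_\alpha)\Big(u_\alpha^*Xu_\alpha-\tfrac12\big(u_\alpha^*u_\alpha X+Xu_\alpha^*u_\alpha\big)\Big)\ .
\end{equation}
It suffices to check this on an even monomial. The factors other than $X_j$ together commute with $a_j$ if $X_j$ is even, and anticommute with it if $X_j$ is odd. In either case the two terms of \eqref{gen} with $u_\alpha=a_j,a_j^*$ add up to $-\frac12\deg(X_j)\,X$.

\begin{proof}[\bf Proof of Theorem \ref{conc}]
We differentiate the Laplace transform and use a covariance identity, as is done for Gaussian measures in \cite{BGH}. Here there are no additional modes. From \eqref{gen}, for even $X$ and $Y$,
\[
\cG(X^*Y)-(\cG X)^*Y-X^*\cG Y=\sum_\alpha(1-g_\alpha)[u_\alpha,X]^*[u_\alpha,Y]\ .
\]
The monomials in (c) are orthogonal for the form $\sigma(X^*Y)$, so $\cG$ is symmetric for this form. Also $\sigma\circ\cG=0$. Consequently
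\begin{equation}\label{cov}
-\sigma\big((\cG X)^*Y\big)=\tfrac12\sum_{\mu,\nu}M_{\mu\nu}\,\sigma\big([v_\mu,X]^*[v_\nu,Y]\big)\ .
\end{equation}
We have passed here to an orthonormal basis $\{v_\mu\}$ of $\cL$ that consists of creation and annihilation operators of the individual spaces $\cH_i$. At most $2m$ of them belong to each $i$, and each has norm one. The matrix $M$ is unitarily equivalent to $1-G_\sigma$. Thus $\|M\|\le1$, by the Pauli principle \eqref{pauli}.

Let $V=\sum_iV_i$ and $W=\sum_iW_i$, where $W_i=\int_0^\infty T_tV_i\,dt$. The integral converges by (c), since $\sigma(V_i)=0$, and $\cG W=-V$. By (a), $W_i$ is an even element of $\fA(\cH_i)$. If $v_\mu$ belongs to $\cH_i$, then (b) gives
\[
\|[v_\mu,W]\|=\|[v_\mu,W_i]\|\le\int_0^\infty e^{-t/2}\,\|[v_\mu,V_i]\|\,dt\le4\|V_i\|\ .
\]

For $0\le\lambda\le1$ let $Z(\lambda)=\sigma(e^{\lambda V})$. Taking $X=W$ and $Y=e^{\lambda V}$ in \eqref{cov}, we find
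\[
Z'(\lambda)=\tfrac12\sum_{\mu,\nu}M_{\mu\nu}\tr\xi_\mu^*\eta_\nu\ ,
\]
where
\[
\xi_\mu=e^{\lambda V/2}[v_\mu,W]\,\sigma^{1/2}\ ,\qquad\eta_\mu=e^{-\lambda V/2}[v_\mu,e^{\lambda V}]\,\sigma^{1/2}\ .
\]
Let $\zeta=e^{\lambda V/2}\sigma^{1/2}$, whose squared Hilbert--Schmidt norm is $Z(\lambda)$. For $j\ne i$, the operator $V_j$ commutes with all of $\fA(\cH_i)$. So if $v_\mu$ belongs to $\cH_i$,
\begin{align*}
\xi_\mu&=e^{\lambda V_i/2}[v_\mu,W_i]\,e^{-\lambda V_i/2}\,\zeta\ ,\\
\eta_\mu&=\big(e^{-\lambda V_i/2}v_\mu e^{\lambda V_i/2}-e^{\lambda V_i/2}v_\mu e^{-\lambda V_i/2}\big)\,\zeta\ .
\end{align*}
The first operator in front of $\zeta$ has norm at most $4e\|V_i\|$. The second has norm at most $2\sinh(\lambda\|V_i\|)\le2\lambda\|V_i\|\sinh1$. The Cauchy--Schwarz inequality and $\|M\|\le1$ now yield
\[
Z'(\lambda)\le8e\sinh(1)\,m\lambda\,Z(\lambda)\sum_i\|V_i\|^2\ .
\]
Since $8e\sinh1<26$, integration of $Z'/Z$ from $0$ to $1$ proves \eqref{hoeff}.
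\end{proof}

Theorem \ref{mutual} will be deduced from a formula for the rate at which $T_t$ produces entropy. To state it we extend the definition \eqref{pauli} to composite operators.

Let $\rho$ be an invertible density matrix for $\cH\oplus\cE$. Let $\cK$ be the space of \emph{all} odd elements of $\fA(\cH\oplus\cE)$. Define an inner product on $\cK$, and an operator $\Gamma$, by
\begin{equation}\label{Gamma}
\langle X,Y\rangle=\rho(X^*Y+YX^*)\ ,\qquad\langle X,\Gamma Y\rangle=\rho(X^*Y)\ .
\end{equation}
Then $0<\Gamma<1$, which is a Pauli principle for odd operators. The space $\cL$ of creation and annihilation operators of $\cH$ is isometrically contained in $\cK$. Let $P$ be the orthogonal projection onto it, and let $R=2P-1$. The compression $P\Gamma P$ is the one-particle density matrix of $\rho$ on $\cH$.

The use of anticommutators to bound odd operators goes back to Yang and Bell \cite{Y,Bell}; see \cite{KZE} for a recent application. The operator $\Gamma$ is a function of the modular operator, whose role in entropy inequalities is due to Araki and Petz \cite{OP}. Comparing entropy production along a semigroup is the method of Stam \cite{Stam}, which was brought to bosonic systems in \cite{KS}. What we need, and have not found in the literature, is that this production is itself a relative entropy on $\cK$.

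\begin{thm}[Entropy production]\label{prod}
Suppose that $P\Gamma P=G_\sigma$. Then
\begin{equation}\label{ep}
\frac{d}{dt}S(\rho\circ T_t)\Big|_{t=0}=\tfrac14\,D(\Gamma\,\|\,R\Gamma R)\ .
\end{equation}
\end{thm}

\begin{proof}
Choose an eigenbasis $|k\rangle$ of $\rho$ consisting of vectors of definite parity, with eigenvalues $p_k$. The operators $|k\rangle\langle k'|$, with $k$ and $k'$ of opposite parity, form an orthogonal basis of $\cK$. They are eigenvectors of $\Gamma$, with eigenvalues $p_{k'}/(p_k+p_{k'})$. Therefore, with $K=-\ln\rho$ and $\phi(x)=\ln x-\ln(1-x)$,
\[
[K,X]=\phi(\Gamma)X\qquad\text{for all }X\in\cK\ .
\]
The left side of \eqref{ep} equals $\rho(\cG K)$, and \eqref{gen} gives
\begin{equation}\label{ep1}
\rho(\cG K)=\sum_\alpha(1-g_\alpha)\,{\rm Re}\,\rho\big(u_\alpha^*[K,u_\alpha]\big)=\sum_\alpha(1-g_\alpha)\,\langle u_\alpha,\Gamma\phi(\Gamma)u_\alpha\rangle\ .
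\end{equation}

The map $X\mapsto X^*$ is antiunitary on $\cK$. It commutes with $P$ and transforms $\Gamma$ into $1-\Gamma$. It also permutes the $u_\alpha$, exchanging $g_\alpha$ with $1-g_\alpha$. Since $\phi(1-x)=-\phi(x)$, the sum in \eqref{ep1} is also equal to $-\sum_\alpha g_\alpha\langle u_\alpha,(1-\Gamma)\phi(\Gamma)u_\alpha\rangle$. We average the two expressions. By hypothesis $(\Gamma-g_\alpha)u_\alpha=(1-P)\Gamma u_\alpha$, and so
\[
\rho(\cG K)=\tfrac12\sum_\alpha\langle u_\alpha,(\Gamma-g_\alpha)\phi(\Gamma)u_\alpha\rangle=\tfrac12\tr\big[P\Gamma(1-P)\phi(\Gamma)\big]\ .
\]
This number is real, and $\Gamma-R\Gamma R=2P\Gamma(1-P)+2(1-P)\Gamma P$. Hence
\[
\rho(\cG K)=\tfrac18\tr\big[(\Gamma-R\Gamma R)\phi(\Gamma)\big]\ .
\]
Because $R$ is unitary and self-adjoint,
\begin{align*}
\tr\big[(\Gamma-R\Gamma R)\ln\Gamma\big]&=D(\Gamma\,\|\,R\Gamma R)\ ,\\
-\tr\big[(\Gamma-R\Gamma R)\ln(1-\Gamma)\big]&=D\big(1-\Gamma\,\|\,R(1-\Gamma)R\big)\ .
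\end{align*}
The two right sides are equal, by the same antiunitary symmetry. This proves \eqref{ep}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mutual}]
The equality in \eqref{main} follows from $S(\rho^\qf)=-\tr G\ln G$, and the inequality is the case $\cE=\{0\}$ of \eqref{side}. All terms in \eqref{side} are continuous in $\tilde\rho$, so we may assume that $\tilde\rho$ is invertible. Let $T_t$ be the semigroup of $\sigma=\rho^\qf$, and let $\rho^t=\tilde\rho\circ T_t$. The state $\tilde\rho$ dominates a positive multiple of the invertible invariant state $\sigma\otimes\tilde\rho_\cE$, so every $\rho^t$ is invertible. By (c), its one-particle density matrix on $\cH$ is $G_\sigma$. By (a), its restriction $\rho^t_i$ to $\cH_i\oplus\cE_i$ evolves under the semigroup of $\sigma_i$. Theorem \ref{prod} therefore applies, at every time, to $\rho^t$ and to each $\rho_i^t$.

Fix $t$. Let $\cK,\Gamma,R$ be the objects that belong to $\rho^t$, and let $\cK_i,\Gamma_i,R_i$ be those that belong to $\rho_i^t$. By \eqref{Gamma}, $\cK_i$ is isometrically contained in $\cK$, and $\Gamma_i$ is the compression of $\Gamma$ to $\cK_i$.

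Now antisymmetry enters. \emph{Odd operators of different parties anticommute, so the subspaces $\cK_1,\dots,\cK_l$ are mutually orthogonal, whatever the state is.} Thus
\[
\cK=\cK_0\oplus\cK_1\oplus\dots\oplus\cK_l
\]
for some subspace $\cK_0$. Since $\cL$ is the direct sum of the spaces $\cL_i\subset\cK_i$ of the individual parties, $R=(-1)\oplus R_1\oplus\dots\oplus R_l$. The diagonal blocks of $R\Gamma R$ are therefore $R_i\Gamma_iR_i$ for $i\ge1$, while on $\cK_0$ the blocks of $\Gamma$ and $R\Gamma R$ agree. Passing to diagonal blocks, we obtain
\[
D(\Gamma\,\|\,R\Gamma R)\ge\sum_{i=1}^lD(\Gamma_i\,\|\,R_i\Gamma_iR_i)\ .
\]
By \eqref{ep}, this says that $\frac d{dt}I(\rho^t)\le0$. Finally, by (c),
\[
I(\tilde\rho)\ge\lim_{t\to\infty}I(\rho^t)=I(\sigma\otimes\tilde\rho_\cE)=I(\sigma)+I(\tilde\rho_\cE)\ .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{LR}]
A cube of side $nL$ is the disjoint union of $n^d$ translates of the cube of side $L$. By Corollary \ref{super} and translation invariance,
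\[
(nL)^{-d}D(\omega_{nL}\|\sigma_{nL})\ge L^{-d}D(\omega_L\|\sigma_L)\ .
\]
Letting $n\to\infty$, we see that the limit in \eqref{lim} is at least as large as each term of the sequence. It is therefore the supremum, which is \eqref{sup}. Pinsker's inequality, $\|\omega_L-\sigma_L\|_1^2\le2D(\omega_L\|\sigma_L)$, gives \eqref{stab}. If $s(\omega)=s(\sigma)$, the two states agree on every cube. The local operators are dense in $\fA(\cH)$, so $\omega=\sigma$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AM} H.~Araki and H.~Moriya, \emph{Equilibrium statistical mechanics of fermion lattice systems}, Rev. Math. Phys. {\bf 15} (2003), 93--198.

\bibitem{BLS} V.~Bach, E.~H.~Lieb and J.~P.~Solovej, \emph{Generalized Hartree--Fock theory and the Hubbard model}, J. Stat. Phys. {\bf 76} (1994), 3--89.

\bibitem{Bell} J.~S.~Bell, \emph{On a conjecture of C.~N.~Yang}, Phys. Lett. {\bf 2} (1962), 116.

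\bibitem{BGH} S.~G.~Bobkov, F.~G\"otze and C.~Houdr\'e, \emph{On Gaussian and Bernoulli covariance representations}, Bernoulli {\bf 7} (2001), 439--451.

\bibitem{CLP} \'A.~Capel, A.~Lucia and D.~P\'erez-Garc\'ia, \emph{Superadditivity of quantum relative entropy for general states}, IEEE Trans. Inf. Theory {\bf 64} (2018), 4758--4765.

\bibitem{CL} E.~A.~Carlen and E.~H.~Lieb, \emph{Optimal hypercontractivity for Fermi fields and related non-commutative integration inequalities}, Commun. Math. Phys. {\bf 155} (1993), 27--46.

\bibitem{CLR} E.~A.~Carlen, E.~H.~Lieb and R.~Reuvers, \emph{Entropy and entanglement bounds for reduced density matrices of fermionic states}, Commun. Math. Phys. {\bf 344} (2016), 655--671; arXiv:1403.3816.

\bibitem{CM} E.~A.~Carlen and J.~Maas, \emph{Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance}, J. Funct. Anal. {\bf 273} (2017), 1810--1869.

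\bibitem{DR} G.~De Palma and C.~Rouz\'e, \emph{Quantum concentration inequalities}, Ann. Henri Poincar\'e {\bf 23} (2022), 3391--3429.

\bibitem{GM} A.~D.~Gottlieb and N.~J.~Mauser, \emph{Properties of nonfreeness: an entropy measure of electron correlation}, Int. J. Quantum Inf. {\bf 5} (2007), 815--827; arXiv:quant-ph/0608171.

\bibitem{JPS} V.~Jak\v{s}i\'c, C.-A.~Pillet and A.~Szczepanek, \emph{Entropy maximization and weak Gibbsianity of quasi-free fermionic states}, arXiv:2603.14020.

\bibitem{KS} R.~K\"onig and G.~Smith, \emph{The entropy power inequality for quantum systems}, IEEE Trans. Inf. Theory {\bf 60} (2014), 1536--1548.

\bibitem{KZE} C.~Krumnow, Z.~Zimbor\'as and J.~Eisert, \emph{Extendibility of fermionic states and rigorous ground state approximations of interacting fermionic systems}, arXiv:2410.08322.

\bibitem{LR68} O.~E.~Lanford III and D.~W.~Robinson, \emph{Mean entropy of states in quantum-statistical mechanics}, J. Math. Phys. {\bf 9} (1968), 1120--1125.

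\bibitem{LR72} O.~E.~Lanford III and D.~W.~Robinson, \emph{Approach to equilibrium of free quantum systems}, Commun. Math. Phys. {\bf 24} (1972), 193--210.

\bibitem{Lin} G.~Lindblad, \emph{Completely positive maps and entropy inequalities}, Commun. Math. Phys. {\bf 40} (1975), 147--151.

\bibitem{OP} M.~Ohya and D.~Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.

\bibitem{PLJN} J.~Park, J.~Lee, S.-W.~Ji and H.~Nha, \emph{Quantifying non-Gaussianity of quantum-state correlation}, Phys. Rev. A {\bf 96} (2017), 052324.

\bibitem{PP} R.~Pemantle and Y.~Peres, \emph{Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures}, Combin. Probab. Comput. {\bf 23} (2014), 140--160.

\bibitem{Sal} F.~Salek, A.-R.~Negari, G.~Smith, J.~Eisert and D.~Leung, \emph{Nonadditivity in fermionic quantum Shannon theory}, arXiv:2610.06758.

\bibitem{Sei} R.~Seiringer, \emph{A correlation estimate for quantum many-body systems at positive temperature}, Rev. Math. Phys. {\bf 18} (2006), 233--253.

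\bibitem{Stam} A.~J.~Stam, \emph{Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Information and Control {\bf 2} (1959), 101--112.

\bibitem{Y} C.~N.~Yang, \emph{Concept of off-diagonal long-range order and the quantum phases of liquid He and of superconductors}, Rev. Mod. Phys. {\bf 34} (1962), 694--704.

\bibitem{YHW} D.~Yang, M.~Horodecki and Z.~D.~Wang, \emph{An additive and operational entanglement measure: conditional entanglement of mutual information}, Phys. Rev. Lett. {\bf 101} (2008), 140501.

\end{thebibliography}

\end{document}
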